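\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E(R,\theta)}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

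\title[Automorphisms in types ${}^2A_3$ and ${}^2A_4$: a short proof]
{Automorphisms of Twisted Chevalley Groups of types ${}^2A_3$ and ${}^2A_4$
over Local Rings: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bunina and Makadiya classified the automorphisms of the twisted Chevalley
groups of types ${}^2A_3$ and ${}^2A_4$, and of their elementary subgroups,
over commutative local rings with $1/2$. They found a family of nonstandard
automorphisms for the residue field $\F_3$. We give a short proof of the whole
classification, for all isogeny types. It treats the two types together and
uses no computer calculation.

Up to a scalar, an automorphism sends a fixed long root element to a matrix
$1+N$, where $N$ has rank one or two and $N^2=\eps N$. The scalar $\eps$ is the
exceptional parameter. The Temperley--Lieb algebra on five strands serves both
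to construct the exceptional automorphisms and to show that an automorphism
with $\eps=0$ is standard.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

One expects an automorphism of a classical group to come from a change of basis
and an automorphism of the coefficient ring. Over fields this is known from the
work of Dieudonn\'e, Steinberg, O'Meara, and Borel and
Tits~\cite{Di,St60,St,OM,BT}. Over rings, small rank combined with a small
residue field can produce further automorphisms.

Bloshchitsyn~\cite{Bl} studied the problem for $\mathrm{Sp}_4$ over local
rings, and Gvozdevsky~\cite{Gv} proved an isomorphism theorem for a large class
of isotropic adjoint simple group schemes. Unitary groups over a local ring
come from reductive group schemes when the involution stays nontrivial on the
residue field. Bunina and Makadiya removed this restriction on the involution.
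They proved standardness in type ${}^2A_\ell$, $\ell\geq5$, in~\cite{BM1}, and
in~\cite{BM} they classified the automorphisms in types ${}^2A_3$ and
${}^2A_4$, where an exceptional family appears. The latter paper is one of the
local inputs to their theorem over arbitrary commutative rings~\cite{BM2}.

The proof in~\cite{BM} determines the images of the generators entry by entry,
separately in the two types. It uses faithfully flat extensions and descent in
type ${}^2A_3$, a computer-verified $50\times50$ linear system in type
${}^2A_4$, and in both types a recovery of coefficients modulo a defect ideal,
which is then shown to vanish. The exceptional family is obtained by a computer
traversal of two Cayley graphs. Our purpose is to prove the same theorems
without these steps.

\medskip

Let $R$ be a commutative local ring with $2\in R^\times$, maximal ideal $J$,
residue field $k$, and a nontrivial involution $\theta\colon t\mapsto\bar t$.
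The induced involution of $k$ may be trivial. Write $R_\theta$ and
$R_\theta^-$ for the sets of elements with $\bar t=t$ and $\bar t=-t$. Fix
$n\in\{3,4\}$. For an isogeny type $\pi$, let $G_\pi=G_{\pi,\sigma}(A_n,R)$ be
the twisted Chevalley group and $E_\pi=E'_{\pi,\sigma}(A_n,R)$ its elementary
subgroup. Here $\pi\in\{\mathrm{sc},\mathrm{mid},\ad\}$ if $n=3$, and
$\pi\in\{\mathrm{sc},\ad\}$ if $n=4$.

An automorphism is \emph{strictly inner} if it is conjugation $i_g$ by an
element $g\in G_\pi$, and \emph{diagonal} if it is induced by an element of the
standard torus of $G_{\ad}$. A \emph{ring automorphism} is induced by some
$\mu\in\Aut(R)$ commuting with $\theta$. A \emph{central} automorphism is one
that is trivial modulo the center. Compositions of these are \emph{standard}.
Put
\[
 \cE=\begin{cases}
   \Ann_R(J)\cap R_\theta^- &\text{if } k\cong\F_3,\\
   \{0\} &\text{otherwise.}
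 \end{cases}
\]
To $\delta\in\cE$ we attach the \emph{exceptional automorphism} $\Theta_\delta$
of $E_\pi$. It is the identity if $\delta=0$. For $k=\F_3$ it is given on
$E_{\mathrm{sc}}$ by
\[
 \Theta_\delta(g)=\bigl(1+\delta\,c(g_0)\bigr)g,
\]
where $g_0$ is the reduction of $g$ modulo $J$ and $c$ is a matrix-valued
$1$-cocycle of the residual group. We construct $c$ in
Section~\ref{sec:exceptional}, and check there that $\Theta_\delta$ is the map
$\Theta_\delta^{(n)}$ of~\cite{BM}. The following two theorems are the main
results of~\cite{BM}.

\begin{thmA}
For $n\in\{3,4\}$ and every $\pi$, the automorphisms of $E_\pi$ are exactly the
maps
\[
 i_g\circ d\circ\mu\circ\Theta_\delta
\]
with $i_g$ strictly inner, $d$ diagonal, $\mu$ a ring automorphism, and
$\delta\in\cE$.
\end{thmA}

\begin{thmB}
Let $i_g$, $d$, $\mu$, and $\delta$ range as in Theorem~A.
\begin{enumerate}
 \item If $(n,\pi)=(3,\mathrm{sc})$, the automorphisms of $G_\pi$ are exactly
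 the maps $i_g\circ d\circ\mu\circ\Theta_\delta$.
 \item For every other pair $(n,\pi)$, the automorphisms of $G_\pi$ are exactly
 the maps $i_g\circ d\circ\mu\circ\tau$ with $\tau$ central.
\end{enumerate}
\end{thmB}

We also recover the fact that $\Theta_\delta$ is standard only for $\delta=0$
(Proposition~\ref{prop:obstruction}).

The proof follows one long root element $u$. An involution in its centralizer
forces the image of $u$ to have a representative $1+N'$ with $N'$ of the same
rank as $u-1$ and with $N'^2=\eps N'$. If $\eps\neq0$, the image of the group
modulo $\Ann_R(\eps)$ is a quotient of a finite group of Coxeter. Surjectivity
then gives $\eps J=0$. Composing with $\Theta_{-\eps}$ makes $\eps$ zero, and
the images of four conjugates of $u$ now define a module over the
Temperley--Lieb algebra $R\times M_4(R)\times M_5(R)$. One change of basis makes
this module the natural one, and the ring automorphism is read off from a root
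subgroup. Deforming the same algebra produces the cocycle $c$.

Three classical results are quoted, all stated in
Subsection~\ref{subsec:quoted}: the case of fields, the orders of Coxeter's
group and of its center, and the standard basis of the Temperley--Lieb algebra.
No result of~\cite{BM1,BM,BM2} is used, nor any normal-structure theorem over
rings.

Several ideas are borrowed. From~\cite{BM1,BM} we take the coordinates, the
initial reduction modulo $J$, the choice of representatives by commutators, the
formula for $\Theta_\delta$ in terms of a cocycle, and the plan of
Section~\ref{sec:isogeny}, including the torus element used there. Working with
involutions and with fixed and residual spaces is the classical method
of~\cite{Di,OM}. Lemma~\ref{lem:normal} adapts the simplicity argument of
Iwasawa and Tits~\cite{Ti}, and the recovery of multiplication from squares
goes back to Hua~\cite{Hua}. The two Temperley--Lieb modules we use give the
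Burau and Jones representations of the braid group, whose relation to
$\mathrm{Sp}_4$ is well known~\cite{Jo,Ka}. For the related rigidity of the
natural representation of $\SL_n$ over complete local rings,
see~\cite{Do,EM}.

Section~\ref{sec:matrix} fixes the matrix realizations and their basic
properties. Section~\ref{sec:exceptional} constructs the exceptional
automorphisms. Section~\ref{sec:adjoint} contains the main argument, for the
adjoint elementary group. Section~\ref{sec:isogeny} deduces Theorems~A and~B.

\section{Standard Matrix Realizations}\label{sec:matrix}

Put $m=n+1\in\{4,5\}$ and $r=m-3\in\{1,2\}$. Let $e_1,\dots,e_m$ be the
standard basis of $V=R^m$, and let $e_{ij}$ be the matrix units. The sign
$\equiv$ means congruence modulo $J$. We write $[g]$ for the projective class
of $g$, and $[x,y]=xyx^{-1}y^{-1}$.

We use the following facts about $R$ without comment. Direct summands of $V$
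are free. A map between free modules of finite rank that is injective modulo
$J$ is split injective. If $\lambda\equiv1$ and $\lambda^2=1$, then
$\lambda=1$.

\subsection{The groups and their root elements}

Let $Q=\sum_i(-1)^{i-1}e_{i,m+1-i}$ and $X^*=Q^{-1}\bar X^{\mathsf t}Q$, so that
\[
 (te_{ij})^*=(-1)^{i+j}\,\bar t\,e_{m+1-j,\,m+1-i}.
\]
The twisting automorphism is $\sigma(g)=(g^*)^{-1}$. Let $\GU$ be the group of
all $g\in\GL_m(R)$ with $g^*g$ scalar, and let $T$ be its diagonal subgroup.
Then
\[
 G_{\mathrm{sc}}=\SU_m=\{g\in\SL_m(R)\mid g^*g=1\},\qquad
 G_{\ad}=\GU/R^\times\subseteq\PGL_m(R).
\]
The group $E=E_{\mathrm{sc}}$ is generated by the upper and lower unitriangular
subgroups $U^\pm$ of $\SU_m$. Each $E_\pi$ is the image of $E$ in $G_\pi$, and
the kernel of $E\to E_\pi$ consists of scalars. We write $E(k)$, $\GU(k)$, and
so on for the corresponding groups over $k$.

The group $U^+$ is generated by $x_1(t)=1+te_{12}+\bar te_{m-1,m}$ and the
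following root elements:
\[
\begin{array}{l|l}
 m=4&m=5\\ \hline
 x_2(s)=1+se_{23}& x_2(t,v)=1+te_{23}+\bar te_{34}+ve_{24}\\
 x_3(t)=1-te_{13}+\bar te_{24}& x_3(t,v)=1+te_{13}-\bar te_{35}-ve_{15}\\
 x_4(s)=1-se_{14}& x_4(t)=1+te_{14}+\bar te_{25}
\end{array}
\]
Here $t,v\in R$, $s\in R_\theta$, and $v+\bar v=t\bar t$. Their transposes
$x_{-i}$ generate $U^-$. Let $u_{\pm i}$ be the element $x_{\pm i}$ with
parameter $1$ or $(1,\frac12)$. For $m=4$ we have
\begin{equation}\label{eq:comm4}
 [x_1(t),x_2(s)]=x_3(-st)\,x_4(st\bar t),\qquad
 [x_1(t),u_3]=x_4(-t-\bar t),
\end{equation}
and for $m=5$ we have
\begin{equation}\label{eq:comm5}
\begin{gathered}
 {}[x_1(t),u_2]=x_3(t,t\bar t/2)\,x_4(-t/2),\qquad
 [x_1(t),u_4]=x_3(0,\bar t-t),\\
 [u_2,x_3(t,v)]=x_4(-t).
\end{gathered}
\end{equation}

\subsection{Braid generators}

Define matrices over $\Z[1/2]$ by the table
\[
\begin{array}{c|ccccc}
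 m&N_1&N_2&Y&N_4&N_5\\ \hline
 4&-e_{14}&e_{41}&e_{24}-e_{13}&-e_{32}&e_{23}\\
 5&\frac12(e_{14}+e_{25})&-2(e_{41}+e_{52})&e_{13}-e_{35}
  &-(e_{21}+e_{54})&e_{12}+e_{45}
\end{array}
\]
and by $N_3=N_1+Y+N_5$. Multiplying out gives
\begin{equation}\label{eq:TL0}
 N_i^2=0,\qquad N_iN_jN_i=-N_i\quad(|i-j|=1),\qquad
 N_iN_j=N_jN_i\quad(|i-j|>1).
\end{equation}
Hence the matrices $s_i=1+N_i$ satisfy the braid relations
\begin{equation}\label{eq:braid}
 (s_is_j)s_i(s_is_j)^{-1}=s_j\quad(|i-j|=1),\qquad
 s_is_js_i^{-1}=s_j\quad(|i-j|>1).
\end{equation}
The matrices $s_1,s_2,s_4,s_5$ are long root elements, and $s_3=s_1u_3s_5$ with
commuting factors. Thus $\Gamma=\langle s_1,\dots,s_5\rangle$ is a subgroup of
$E$. It contains $u_3$ and the elements
\[
 \omega_1=s_1s_2s_1,\qquad \omega_2=s_5s_4s_5,\qquad
 u_r=\omega_2^{-1}u_3\omega_2,\qquad
 \omega_3=u_r\,(\omega_1u_3\omega_1^{-1})\,u_r .
\]
It also contains $u_{\pm1}$; for $m=4$ this is because
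$\omega_1u_3\omega_1^{-1}=u_{-1}^{-1}$.

The matrices $\omega_1,\omega_2,\omega_3$ are monomial. Their permutations are
$(14)$, $(23)$, $(12)(34)$ if $m=4$, and $(14)(25)$, $(12)(45)$, $(24)$ if
$m=5$. So they generate the Weyl group of type $B_2$. Its orbits on the indices
of the root subgroups are $\{\pm1,\pm3\}$, $\{\pm2,\pm4\}$ if $m=4$, and
$\{\pm1,\pm4\}$, $\{\pm2,\pm3\}$ if $m=5$. Conjugation by $\omega_3$
interchanges $s_1$ with $s_5$, and $s_2$ with $s_4$.

Two elements play the main role:
\[
 u=s_1=x_4(1/r),\qquad
 h=\omega_1^2=\begin{cases}\diag(-1,1,1,-1)&(m=4),\\
 \diag(-1,-1,1,-1,-1)&(m=5).\end{cases}
\]
Let $V_\pm$ be the $(\pm1)$-eigenspaces of $h$. The involution $h$ commutes
with $s_1,s_2,s_4,s_5$, and it inverts $u_r$ and $u_3$. In particular,
\begin{equation}\label{eq:s5}
 s_5^2=s_1^{-2}s_3hs_3h\in\langle s_1,s_2,s_3\rangle .
\end{equation}

\subsection{Three classical results}\label{subsec:quoted}

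\begin{enumerate}[(I)]
\item\label{fields} \emph{Fields.} Let $k$ be a field of characteristic
different from $2$ with an involution, possibly trivial. Then
$\GU(k)=E(k)T(k)$, the group $E_{\ad}(k)$ is nonabelian simple, and each of its
automorphisms is $i_g\circ\mu_k$ with $g\in\GU(k)$ and $\mu_k\in\Aut(k)$
commuting with the involution. See~\cite{St,Ti} for the first two assertions.
For the last, see~\cite{St60} if $k$ is finite and~\cite[\S8]{BT} if $k$ is
infinite. If the involution is trivial, then
$E_{\ad}(k)\cong\mathrm{PSp}_4(k)$, which has order $25920$ for $k=\F_3$.

\item\label{coxeter} \emph{Coxeter's group}~\cite{Co,ShT}. Let $\cB$ be the
group with generators $b_1,\dots,b_4$, subject to the braid relations and
$b_i^3=1$. It is the reflection group $G_{32}$. It has order $155520$, and its
center has order $6$.

\item\label{jones} \emph{The Temperley--Lieb basis}~\cite{Jo83,Kau}; see
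also~\cite{DG}. Let $\beta$ be an element of a commutative ring. The unital
algebra over that ring with generators $U_1,\dots,U_4$ and relations
$U_i^2=\beta U_i$, $U_iU_{i\pm1}U_i=U_i$, and $U_iU_j=U_jU_i$ for $|i-j|>1$ has
a basis consisting of $42$ words in the generators.
\end{enumerate}

\subsection{Structural properties}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
 \item The group $E$ is perfect, and it is generated by $\Gamma$ and $x_1(R)$.
 \item The matrices $N_1,\dots,N_4$ generate the $\Z[1/2]$-algebra
 $M_m(\Z[1/2])$. The group $E$ spans $M_m(R)$ over $\Z[1/2]$, and $E_{\ad}$ has
 trivial centralizer in $\PGL_m(R)$.
 \item An element of $\GU$ that is scalar modulo $J$ lies in $U^-TU^+$. The
 maps $E\to E(k)$ and $\GU\to\GU(k)$ are surjective, and $\GU=ET$. Hence $E$ is
 normal in $\GU$ with abelian quotient.
 \item If $m=4$, then $\SU_4=E$.
 \item The assignment $b_i\mapsto s_i$ maps $\cB$ onto $E(\F_3)$. The kernel of
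 $\cB\to E_{\ad}(\F_3)$ is the center of $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both claims follow from \eqref{eq:comm4}, \eqref{eq:comm5}, and conjugation
by the $\omega_i$.

(b) By~\eqref{eq:s5} the algebra contains $N_5$. The matrices $-N_1N_2$,
$-N_2N_1$, $-N_4N_5$, $-N_5N_4$ are diagonal idempotents that separate the basis
vectors, so it contains every $e_{ii}$. It then contains $e_{ij}$ whenever some
$N_l$ has a nonzero $(i,j)$-entry. These pairs $(i,j)$ form a strongly
connected directed graph, so we get all matrix units. Now
$te_{12}=e_{11}x_1(t)e_{22}$ gives the second claim. If $[C]$ centralizes
$E_{\ad}$, then $g\mapsto[C,g]$ is a homomorphism $E\to R^\times$. It is
trivial by~(a), so $C$ is scalar.

(c) Such an element $g$ factors uniquely in $\GL_m(R)$ as $v^-tv^+$, with $v^-$
lower unitriangular, $t$ diagonal, and $v^+$ upper unitriangular. The map
$\sigma$ preserves these three subgroups and multiplies $g$ by a scalar. By
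uniqueness, $v^\pm\in U^\pm$ and $t\in T$.

Elements of $k$ with $\bar a=\pm a$ lift to such elements of $R$, by averaging.
Hence root elements lift from $k$ to $R$. So do elements
$t=\diag(t_1,\dots,t_m)$ of $T(k)$, which are freely parametrized by the units
$t_1,t_2,t_3$ if $m=5$, and by $t_1,t_2$ and the symmetric unit $t^*t$ if
$m=4$. The remaining claims follow from $\GU(k)=E(k)T(k)$ and the fact that $T$
normalizes $U^\pm$.

(d) By (c) it suffices to treat a diagonal element of $\SU_4$. It has the form
\[
 \diag(a,b,\bar b^{-1},\bar a^{-1})
 =\diag(a,a^{-1},\bar a,\bar a^{-1})\,\diag(1,ab,(ab)^{-1},1),
 \qquad ab\in R_\theta .
\]
The two factors lie in $\langle x_{\pm1}(R)\rangle\cong\SL_2(R)$ and
$\langle x_{\pm2}(R_\theta)\rangle\cong\SL_2(R_\theta)$.

(e) Over $\F_3$ we have $s_i^3=1$, so the map exists. It is onto by (a)
and~\eqref{eq:s5}. The kernel of $\cB\to E_{\ad}(\F_3)$ has order $6$, and it
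contains the center of $\cB$ because $E_{\ad}(\F_3)$ has trivial center.
\end{proof}

\section{The Exceptional Automorphisms}\label{sec:exceptional}

\subsection{The Temperley--Lieb algebra}

Let $A$ be a commutative local ring with $1/2$, and let $\eps$ lie in its
maximal ideal. Let $\cT_A(\eps)$ be the $A$-algebra with generators
$f_1,\dots,f_4$ and relations
\begin{equation}\label{eq:TL}
 f_i^2=\eps f_i,\qquad f_if_jf_i=-(1+\eps)f_i\quad(|i-j|=1),\qquad
 f_if_j=f_jf_i\quad(|i-j|>1).
\end{equation}
The elements $1+f_i$ satisfy the braid relations, since for $|i-j|=1$
\[
 (1+f_i)(1+f_j)(1+f_i)=1+f_i+f_j+f_if_j+f_jf_i .
\]

\begin{lemma}\label{lem:TL}
The $A$-module $\cT_A(\eps)$ is free of rank $42$. Moreover,
\[
 \cT_A(0)\cong A\times M_4(A)\times M_5(A),
\]
where $f_i$ maps to $0$ in the first factor and to the matrices $N_i$ in the
other two.
\end{lemma}

\begin{proof}
Over the free extension $A[z]/(z^2+1+\eps)$, the substitution $f_i=zU_i$
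turns~\eqref{eq:TL} into the relations of~\ref{jones}. So $42$ words in the
$f_i$ form a basis after this extension, and hence before it. The homomorphism
exists by~\eqref{eq:TL0}, and it is onto each factor by
Lemma~\ref{lem:basic}(b). Over the residue field the three factors are
nonisomorphic simple algebras, so it is onto their product. By Nakayama's lemma
it is onto over $A$. It is bijective because $1+16+25=42$.
\end{proof}

\subsection{From cocycles to automorphisms}

\begin{lemma}[Residual cocycle]\label{lem:cocycle}
There is a map $c\colon E(\F_3)\to M_m(\F_3)$ such that
$c(g_1g_2)=c(g_1)+g_1c(g_2)g_1^{-1}$ and
\[
 c(g)^*=c(g)\ \text{ for all }g,\qquad
 c(\omega_1)=c(\omega_2)=c(\omega_3)=0,\qquad c(u)=-h .
\]
In particular, $c(h)=0$.
\end{lemma}

\begin{proof}
Let $D=\F_3[\eps]/(\eps^2)$. Lift the idempotent $e_{11}$ of the factor
$M_m(\F_3)$ of $\cT_{\F_3}(0)$ to an idempotent $e$ of $\cT_D(\eps)$. By
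Lemma~\ref{lem:TL}, the module $\cT_D(\eps)e$ is free over $D$ and reduces to
$\F_3^m$. We obtain matrices $F_1,\dots,F_4\in M_m(D)$ that reduce to
$N_1,\dots,N_4$ and satisfy~\eqref{eq:TL}. Since $(1+F_i)^3=1+\eps^2F_i=1$,
there is a representation $\rho$ of $\cB$ with $\rho(b_i)=1+F_i$.

For $b\in\cB$ with image $g\in E(\F_3)$, write $\rho(b)=(1+\eps\gamma(b))g$. The
$F_i$ generate $M_m(D)$ by Nakayama's lemma, so the center of $\cB$ acts by
scalars. By Lemma~\ref{lem:basic}(e), $\gamma$ therefore induces a cocycle of
$E(\F_3)$ with values in $M_m(\F_3)/\F_3$. The map
\[
 X\longmapsto\tfrac12(X+X^*)-\tfrac1m\tr X
\]
kills scalars and commutes with conjugation by $E(\F_3)$. Let $c$ be its
composite with $\gamma$. This is a cocycle with self-adjoint values.

It remains to normalize $\rho$. The groups $\langle s_1,s_2\rangle$ and
$\langle s_4,s_5\rangle$ are commuting copies of $\SL_2(\F_3)$, interchanged by
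$\omega_3$. Let $O$ be the product of their normal quaternion subgroups. Then
$O\langle\omega_3\rangle$ is a $2$-group containing the $\omega_i$. Its first
cohomology in characteristic $3$ vanishes. After conjugating $\rho$ by a matrix
$1+\eps X$, we may thus assume that $\gamma$ vanishes on it modulo scalars.

Since $u$ normalizes $O$, the cocycle identity shows that $O$ fixes
$\gamma(b_1)$ modulo scalars. Comparing traces, we see that $O$ commutes with
$\gamma(b_1)$. The group $O$ contains $h$ and acts absolutely irreducibly on
$V_+$ and $V_-$. Indeed, these are the two natural modules if $m=4$; if $m=5$,
they are a line and the tensor product of the natural modules. Hence
$\gamma(b_1)=\alpha p_++\beta p_-$, where $p_\pm=(1\pm h)/2$ and
$\alpha,\beta\in\F_3$. As $N_1=p_-N_1p_-$, this means that
\[
 F_1=N_1+\eps(\alpha p_++\beta p_-+\beta N_1).
\]
The relation $F_1^2=\eps F_1$ gives $2\beta=1$. Multiplying
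$F_1F_2F_1=-(1+\eps)F_1$ by $p_+$ on both sides gives $\alpha=0$. So
$\gamma(b_1)=2p_-=1-h$. Since $h^*=h$ and $\tr h=0$ in $\F_3$, we get
$c(u)=-h$.
\end{proof}

Suppose that $k=\F_3$ and $\delta\in\cE$. Then $R_\theta^-\subseteq J$, so
$3\delta=0$ and $\delta\,\cE=0$. The product of $\delta$ with a matrix over $k$
is a well-defined matrix over $R$, and we put
\[
 \Theta_\delta(g)=\bigl(1+\delta\,c(g_0)\bigr)g\qquad(g\in E).
\]
For other residue fields we only need $\Theta_0=\mathrm{id}$.

\begin{prop}\label{prop:Theta}
For $\delta\in\cE$, the map $\Theta_\delta$ is an automorphism of $E$ and
descends to every $E_\pi$. It commutes with $i_C$ whenever $C\in\GU$ and
$C\equiv1$. For $\delta'\in\cE$ and every ring automorphism $\mu$,
\[
 \Theta_\delta\circ\Theta_{\delta'}=\Theta_{\delta+\delta'},\qquad
 \mu\circ\Theta_\delta=\Theta_{\mu(\delta)}\circ\mu .
\]
\end{prop}

\begin{proof}
We may assume that $k=\F_3$. The cocycle identity and $\delta^2=0$ make
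$\Theta_\delta$ a homomorphism. Its values lie in $\GU$, because
$(1+\delta c(g_0))^*=1-\delta c(g_0)$. They lie in $E$, because $E$ is perfect
and $\GU/E$ is abelian. The two formulas follow from the definition, and the
first shows that $\Theta_\delta$ is bijective. The claim about $C$ holds because
$\delta(C-1)=0$. Finally, a scalar $z\in E$ has $z_0=\pm1$, so
$2c(z_0)=c(1)=0$. Thus $\Theta_\delta$ fixes the scalars in $E$, and it
descends to $E_\pi$.
\end{proof}

\subsection{Formulas on the root elements}

The rest of the proof works for any cocycle as in Lemma~\ref{lem:cocycle}. Here
we check that $c$ can be taken to have the explicit values listed
in~\cite[Section~3]{BM}. The values on the Weyl elements and
$c(s_5)=-\omega_3^{-1}h\omega_3$ already agree with that list. It remains to
find $X=c(u_3)$. The cocycle identity gives
\[
 s_iXs_i^{-1}-X=u_3c(s_i)u_3^{-1}-c(s_i)\quad(i=1,5),\qquad
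 (u_3g)X=-X(u_3g),
\]
where $g\in\{h,\omega_3\}$ if $m=4$ and $g=h$ if $m=5$; these elements $g$
invert $u_3$. Substitution shows that
\[
 X=\begin{cases}
 -e_{12}-e_{21}+e_{34}+e_{43}&(m=4),\\
 (e_1-e_3)(e_4-e_2)^{\mathsf t}-(e_4-e_2)(e_3-e_5)^{\mathsf t}&(m=5)
 \end{cases}
\]
is a self-adjoint solution. For this $X$, the matrix $\omega_2^{-1}X\omega_2$
is the value at $u_r$ given in~\cite{BM}.

The difference of two self-adjoint solutions commutes with $N_1$ and $N_5$ and
anticommutes with each $u_3g$. If $m=4$, it therefore lies in the span of $1$,
$h$, $e_{13}+e_{24}$ and commutes with $h\omega_3$. So it is scalar, and hence
zero. If $m=5$, it lies in the span of $1$, $h$, $e_{15}$, $e_{13}+e_{35}$. The
three independent elements $1$, $u_3h$, $e_{15}$ of this span commute with
$u_3h$, so the difference is a multiple of $u_3hu_3^{-1}-h$. We remove it by
adding to $c$ a multiple of the coboundary of $h$, which preserves the
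conclusions of Lemma~\ref{lem:cocycle}.

\section{Automorphisms of the Adjoint Elementary Group}\label{sec:adjoint}

\begin{thm}\label{thm:adjoint}
Every automorphism of $E_{\ad}$ equals $i_g\circ\mu\circ\Theta_\delta$ for some
$g\in\GU$, some ring automorphism $\mu$, and some $\delta\in\cE$.
\end{thm}

After a reduction modulo $J$, we attach a scalar $\eps$ to the automorphism. We
then show that $\eps\in\cE$, and finally treat the case $\eps=0$.

\subsection{Reduction modulo the Jacobson radical}

\begin{lemma}\label{lem:normal}
The kernel of $E_{\ad}\to E_{\ad}(k)$ contains every proper normal subgroup of
$E_{\ad}$. It is therefore characteristic.
\end{lemma}

\begin{proof}
Let $M$ be a normal subgroup of $E$ with nontrivial image in $E_{\ad}(k)$. By
simplicity, $M$ maps onto $E_{\ad}(k)$. The antidiagonal matrix
$w=\omega_1\omega_2$ interchanges $U^+$ and $U^-$. Choose $g\in M$ with
$w^{-1}g$ scalar modulo $J$. By Lemma~\ref{lem:basic}(c) we have
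$g\in wU^-TU^+=U^+wTU^+$, so $gU^+g^{-1}=vU^-v^{-1}$ for some $v\in U^+$. Hence
$U^-\subseteq U^+M$, and $E=U^+M$. The quotient $E/M$ is both nilpotent and
perfect, so $M=E$.
\end{proof}

Call $\varphi\in\Aut(E_{\ad})$ \emph{normalized} if it induces a field
automorphism $\mu_k$ on $E_{\ad}(k)$. By Lemma~\ref{lem:normal}, \ref{fields},
and Lemma~\ref{lem:basic}(c), every automorphism is $i_g\circ\varphi$ with
$g\in\GU$ and $\varphi$ normalized. From now on $\varphi$ is normalized.

\subsection{Choice of matrix representatives}

A \emph{lift} of $g\in E$ is a matrix $g'\in\GL_m(R)$ that represents
$\varphi([g])$ and reduces to $\mu_k(g_0)$. Lifts exist and are unique up to a
factor in $1+J$. A product of lifts is a lift of the product, and $g'\equiv g$
for $g\in\Gamma$.

Since $E$ is perfect, every $g$ has a lift that is a product of commutators,
and so has determinant one. If $m=4$, the lift of determinant one is unique,
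because $1+J$ has no element of order $2$. We then denote it by $\hat g$; the
map $g\mapsto\hat g$ is a homomorphism.

A lift $h'$ of $h$ with determinant one satisfies $h'^2=\lambda\in1+J$ and
$\lambda^m=1$. If $m=4$, then $\lambda=1$. If $m=5$, we replace $h'$ by
$\lambda^2h'$. In both cases we get the unique lift $h'$ with $h'^2=1$. By
uniqueness, it commutes with the lifts of all elements that commute with $h$.
Its eigenspaces $V'_\pm$ are direct summands of $V$ with the same reductions as
$V_\pm$.

For unipotent elements we use another normalization. Call a matrix
\emph{small} if it fixes pointwise a direct summand of $V$ of rank $3$.
Conjugates and inverses of small invertible matrices are small.

\begin{lemma}\label{lem:small}
Suppose that $(g-1)V$ lies in a direct summand $W$ of rank at most $2$. If
$\lambda\in R$ and $\lambda g$ is small, then $\lambda=1$.
\end{lemma}

\begin{proof}
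The matrix $\lambda g$ fixes a vector whose image in the free module $V/W$ is
nonzero modulo $J$. It also acts on $V/W$ as multiplication by $\lambda$.
\end{proof}

\subsection{Images of the long root elements}

Put
\[
 I=N_1V=\langle e_1,\dots,e_r\rangle,\qquad
 K=\ker N_1=\langle e_1,e_2,e_3\rangle .
\]
Let $P$ be the subgroup of $E$ preserving $I$ and $K$, and let
\[
 Z=\{z\in E\mid (z-1)V\subseteq I,\ (z-1)K=0\}.
\]
The group $Z$ is abelian and normal in $P$. It contains the elements $x_4(t)$,
and it commutes with $h$, $u_r$, and $u_3$.

\begin{prop}\label{prop:flag}
There are direct summands $I'\subseteq V'_-$ and $K'\supseteq V'_+$ of $V$, with
the same reductions as $I$ and $K$, such that the following hold.
\begin{enumerate}[(a)]
 \item Every $z\in Z$ has a unique small lift $z'$. It satisfies
 $(z'-1)V\subseteq I'$ and $(z'-1)K'=0$. The matrix $N'=u'-1$ has image $I'$
 and kernel $K'$.
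 \item Lifts of elements of $P$ preserve $I'$ and $K'$.
 \item Every $x_4(t)$, and for $m=4$ also every $x_3(t)$, has a lift of
 determinant one that acts trivially on $I'$ and on $V/K'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A lift $z'$ of $z\in Z$ commutes with $h'$. We claim that it acts on $V'_+$
by a scalar. This is clear if $m=5$, since $V'_+$ has rank one. If $m=4$, then
$z$ commutes with $s_4$ and $s_5$, so $\hat z$ commutes with $\hat s_4$ and
$\hat s_5$. These two matrices generate $\operatorname{End}(V'_+)$ by
Nakayama's lemma, and the claim follows. Rescale $z'$ so that it acts trivially
on $V'_+$.

Let $y\in\{u_r,u_3\}$. Then $y'z'y'^{-1}=\lambda z'$ with $\lambda\equiv1$.
Since $h$ inverts $y$, conjugation by $h'$ gives $y'^{-1}z'y'=\lambda z'$.
Hence $\lambda^2=1$, and so $\lambda=1$. Thus every $z'$ acts trivially on
\[
 V'_++u_r'V'_++u_3'V'_+ .
\]
This module has the same image in $V/JV$ as $V_++u_rV_++u_3V_+=K$. So it
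contains vectors congruent to $e_1,e_2,e_3$. Their span $K'$ is a direct
summand of rank $3$ fixed by all $z'$.

The same argument applies to row vectors. It gives a summand of the dual
module, fixed by all $z'$ and spanned by rows congruent to
$e_{m-2}^{\mathsf t},e_{m-1}^{\mathsf t},e_m^{\mathsf t}$. Its annihilator $I'$
is a summand of rank $r$ that contains every $(z'-1)V$. By
Lemma~\ref{lem:small}, $z'$ is the only small lift of $z$. The map
$V/K'\to I'$ induced by $N'$ is bijective modulo $J$, hence bijective. Since
$N'$ commutes with $h'$ and kills $V'_+$, we get $I'\subseteq V'_-$ and
$V'_+\subseteq K'$.

(b) For $g\in P$ and $z\in Z$, the matrix $g'z'g'^{-1}$ is the small lift of
$gzg^{-1}$. So $g'$ normalizes the set of all $z'$. It therefore preserves
$K'=\bigcap_z\ker(z'-1)$ and $I'=\sum_z(z'-1)V$.

(c) The matrix $h'$ acts as $-1$ on $I'$ and on $V/K'$. By (b), the commutators
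$[g',h']$ with $g\in P$ act trivially on both modules. It thus suffices to show
that the stated elements lie in the normal subgroup $[P,\langle h\rangle]$ of
$P$. If $h$ inverts $y\in P$, this subgroup contains $[y,h]=y^2$. So it
contains $x_3(t)$ if $m=4$, and $x_3(t,t\bar t/2)$ if $m=5$. By the last
formulas in~\eqref{eq:comm4} and~\eqref{eq:comm5}, it contains every $x_4(t)$.
\end{proof}

\subsection{The exceptional parameter}

From now on, $z'$ denotes the small lift of $z\in Z$. The map $z\mapsto z'$ is
a homomorphism. Let $\Lambda$ be the parameter ring of $x_4$, that is,
$R_\theta$ if $m=4$ and $R$ if $m=5$. By Proposition~\ref{prop:flag}(c),
$x_4(t)'$ acts on $I'$ by a scalar $\chi(t)$, and $\chi\colon\Lambda\to1+J$ is
a homomorphism from the additive group. Define $\eps=\eps(\varphi)\in J$ by
\[
 u'|_{I'}=1+\eps .
\]
Since $N'V=I'$, we have
\begin{equation}\label{eq:eps}
 N'^2=\eps N',\qquad \det u'=(1+\eps)^r .
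\end{equation}
For $z=x_4(t)$, commutativity of $Z$ gives
\begin{equation}\label{eq:key}
 \eps(z'-1)=N'(z'-1)=(z'-1)N'=(\chi(t)-1)N' .
\end{equation}

\begin{prop}\label{prop:admissible}
We have $\eps(\varphi)\in\cE$.
\end{prop}

\begin{proof}
\emph{The character $\chi$.}
For $b\in R^\times$, the group $E$ contains
$\diag(b,b^{-1},\bar b,\bar b^{-1})$ if $m=4$, and
$\diag(b,\bar b,1,b^{-1},\bar b^{-1})\in\langle x_{\pm4}(R)\rangle$ if $m=5$.
This matrix lies in $P$ and conjugates $x_4(t)$ to $x_4(at)$, where $a=b\bar b$
or $a=b^2$, respectively. By Proposition~\ref{prop:flag}(a) and (b) we have
$\chi(at)=\chi(t)$, so $\chi$ is trivial on $(a-1)\Lambda$. Taking $b=1+j$ with
$j\in\Lambda\cap J$, so that $a-1=j(2+j)$, we see that $\chi$ is trivial on
$\Lambda\cap J$.

If $k\ne\F_3$, we can choose $b$ with $a\not\equiv1$. (When $m=4$ and $k=\F_9$
with nontrivial involution, use the surjectivity of the norm.) Then $\chi$ is
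trivial and $\eps=0$. So assume that $k=\F_3$ and $\eps\neq0$. Put
$\mathfrak a=\Ann_R(\eps)\subseteq J$, and let
\[
 \psi\colon E\longrightarrow\PGL_m(R/\mathfrak a)
\]
send $g$ to the reduction of $\varphi([g])$. By~\eqref{eq:key}, $\psi$ kills
$x_4(\Lambda\cap J)$. In particular, it kills $u^3$, and hence every $s_i^3$.

\smallskip
\emph{The map $\psi$ kills $x_1(J)$.}
If $m=5$, then $x_1(J)$ is conjugate to $x_4(J)$ and we are done. Let $m=4$.
Then $x_1(J)$ is conjugate to $x_3(J)$. By Weyl conjugation and the first
formula in~\eqref{eq:comm4}, $\psi$ kills $x_2(s)$ and $x_3(s)$ for
$s\in R_\theta\cap J$. It remains to treat
\[
 y=x_3(\xi)=1-\xi(e_{13}+e_{24}),\qquad \xi\in R_\theta^- .
\]
Let $W=\ker(\hat y-1)$. We must show that $\eps V\subseteq W$. By
Proposition~\ref{prop:flag}(c), $W$ contains $I'$. The element $y$ commutes
with $u_{\pm1}$ and $\omega_3$ and is inverted by $h$. So $W$ is stable under
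$\hat u_{-1}$, $\hat\omega_3$, and $h'$.

The line $\hat u_{-1}I'\subseteq W$ is spanned by a vector $v\equiv e_1+e_2$. It
is preserved by $u'$, because $u_{-1}^{-1}uu_{-1}$ is upper triangular and so
lies in $P$. Hence $N'v\in I'\cap Rv=0$. The component of $v$ in $V'_-$ thus
lies in $W\cap K'$. It is congruent to $e_1$, so it spans the rank-one summand
$K'\cap V'_-$. For $x\in V'_-$, formula~\eqref{eq:eps} now gives
\[
 \eps x=N'x+(\eps-N')x\in I'+(K'\cap V'_-)\subseteq W .
\]
Finally, $\omega_3h=-h\omega_3$, so $\hat\omega_3$ interchanges $V'_-$ and
$V'_+$. Therefore $\eps V\subseteq W$.

\smallskip
\emph{Using surjectivity.}
Every element of $R$ is congruent to an integer. By Lemma~\ref{lem:basic}(a)
and~\eqref{eq:s5}, the group $\psi(E)$ is therefore generated by
$\psi(s_1),\dots,\psi(s_4)$. So it is a quotient of $\cB$, and the composite
$\cB\to\psi(E)\to E_{\ad}(k)$ is the map of Lemma~\ref{lem:basic}(e). It
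follows that the kernel of $\psi(E)\to E_{\ad}(k)$ is central in $\psi(E)$.

Since $\varphi$ is surjective, $\psi(E)$ is the whole image of $E$ under
reduction to $\PGL_m(R/\mathfrak a)$. Thus, for $j\in J$, the matrices
$x_1(j)u_{-1}$ and $u_{-1}x_1(j)$ are proportional modulo $\mathfrak a$. Their
first columns are $(1+j)e_1+e_2$ and $e_1+e_2$, so $j\in\mathfrak a$. We have
proved that $\eps J=0$.

\smallskip
\emph{The involution.}
As $u'\in\GU$, we have $u'^*=\lambda u'^{-1}$ for a scalar $\lambda$. The matrix
$u'^*$ is small, because $u'$ fixes a rank $3$ summand of the module of row
vectors. By Lemma~\ref{lem:small}, $\lambda=1$. Taking determinants
gives $(1+\eps)(1+\bar\eps)=1$. Since $\eps\bar\eps=0$, we get
$\bar\eps=-\eps$.
\end{proof}

\begin{lemma}\label{lem:twist}
For $\delta\in\cE$, the automorphism $\Theta_\delta\circ\varphi$ is normalized,
and $\eps(\Theta_\delta\circ\varphi)=\eps(\varphi)+\delta$.
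\end{lemma}

\begin{proof}
We may assume that $k=\F_3$. If $g'$ is a lift of $g$ for $\varphi$, then
$(1+\delta c(g_0))g'$ is a lift for $\Theta_\delta\circ\varphi$. As $c(h)=0$,
the involution $h'$ does not change. As $c(u)=-h$ and $\delta h=\delta h'$, the
matrix $(1+\delta(1-h'))u'$ is a new lift of $u$. It acts trivially on $V'_+$,
so it is the small one. Its determinant is
$(1+2\delta)^{2r}(1+\eps)^r=(1+\eps+\delta)^r$. Now apply~\eqref{eq:eps}.
\end{proof}

\subsection{Root images and coefficient recovery}

\begin{prop}\label{prop:standard}
If $\eps(\varphi)=0$, then $\varphi=i_C\circ\mu$, where $C\in\GU$, $C\equiv1$,
and $\mu$ is a ring automorphism.
\end{prop}

\begin{proof}
\emph{The group $\Gamma$.}
Each $s_i$ is conjugate to $u$. So it has a unique small lift $s_i'=1+N_i'$,
where $N_i'^2=0$ and $N_i'V$ is a summand of rank $r$. By uniqueness, the
$s_i'$ satisfy~\eqref{eq:braid}. For $|i-j|=1$ this says that
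\[
 N_i'+N_i'N_j'N_i'=N_j'+N_j'N_i'N_j' .
\]
By~\eqref{eq:TL0}, $N_j$ is injective on the image of $N_i$ over $k$, while it
kills its own image. So the reductions of $N_i'V$ and $N_j'V$ meet trivially,
and $N_i'V\cap N_j'V=0$. Both sides of the last equation therefore vanish.

Thus $f_i\mapsto N_i'$ defines an $R$-algebra homomorphism
$F\colon\cT_R(0)\to M_m(R)$. It is congruent modulo $J$ to the projection $p$
onto the factor $M_m(R)$ in Lemma~\ref{lem:TL}. Regard the $e_{ij}$ as elements
of that factor, and put
\[
 C=\sum_{i=1}^m F(e_{i1})\,e_{1i} .
\]
Then $C\equiv1$, and $F(X)C=C\,p(X)$ for all $X$. Indeed, both sides equal
$F(e_{i1})e_{1j}$ for $X=e_{ij}$, and both vanish on the other two factors.

Put $\varphi_1=i_C^{-1}\circ\varphi\colon E_{\ad}\to\PGL_m(R)$. Replace every
lift $g'$ by $C^{-1}g'C$, and $I',K'$ by $C^{-1}I',C^{-1}K'$. Statements
(a)--(c) of Proposition~\ref{prop:flag} remain true. Now $s_i'=s_i$ for
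$i\leq4$, so $I'=I$ and $K'=K$. By~\eqref{eq:s5}, the small matrix
$s_5'^2=1+2N_5'$ is a scalar multiple of $s_5^2=1+2N_5$, and
Lemma~\ref{lem:small} gives $N_5'=N_5$. Hence every element of $\Gamma$ is a
lift of itself.

\smallskip
\emph{A root subgroup.}
Let $m=5$. The element $x_4(t)$ lies in $gPg^{-1}$ for $g=\omega_3$ and for
$g=\omega_2\omega_3$. By Proposition~\ref{prop:flag}(b), $x_4(t)'$ preserves
the two planes $gI$, which are $\langle e_1,e_4\rangle$ and
$\langle e_2,e_5\rangle$. Together with Proposition~\ref{prop:flag}(a), this
gives $x_4(t)'\in1+Re_{14}+Re_{25}$.

Let $m=4$ and $y=x_3(t)$. By Proposition~\ref{prop:flag}(c), $\hat y$ fixes the
column $e_1$ and the row $e_4^{\mathsf t}$. Since $\omega_3$ normalizes
$x_3(R)$, it also fixes $e_2$ and $e_3^{\mathsf t}$. So $\hat y-1$ is supported
in the upper right $2\times2$ block. Since $h$ inverts $\hat y$, we get
$\hat y\in1+Re_{13}+Re_{24}$.

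Conjugating by $\omega_3$ if $m=5$ and by $\omega_2$ if $m=4$, we obtain maps
$\mu,\nu\colon R\to R$ with
\[
 \varphi_1([x_1(t)])=[1+\mu(t)e_{12}+\nu(t)e_{m-1,m}] .
\]
They are additive, and $\mu(1)=1$ because $u_1\in\Gamma$. Conjugation by a
suitable element of $\Gamma$ interchanges $e_{12}$ and $e_{m-1,m}$: take
$h\omega_2\omega_3\omega_2^{-1}$ if $m=4$, and $\omega_1$ if $m=5$. It sends
$x_1(t)$ to $x_1(\bar t)$, so $\nu(t)=\mu(\bar t)$. Thus $\varphi_1$ acts on
$x_1(R)$ by applying $\mu$ to the entries. Conjugation by
$u_1u_{-1}^{-1}u_1\in\Gamma$ gives the same statement for $x_{-1}(R)$.

\smallskip
\emph{Multiplication.}
For $t\in R^\times$, apply $\varphi_1$ to the identity
\[
 x_1(t)\,u_{-1}\,x_1(-t)=x_{-1}(t^{-1})\,x_1(-t^2)\,x_{-1}(-t^{-1}).
\]
The upper left $2\times2$ blocks of the two resulting matrices are proportional
and have trace $2$, so they are equal. Their $(1,2)$-entries give
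$\mu(t)^2=\mu(t^2)$. For $t\in J$, the same equality follows by applying this to
$1+t$. By polarization, $\mu$ is a ring endomorphism.

\smallskip
\emph{Conclusion.}
Consider the ring endomorphism $\Phi(X)=C\mu(X)C^{-1}$ of $M_m(R)$. We have
$\varphi([g])=[\Phi(g)]$ for $g\in\Gamma\cup x_1(R)$, and hence for all
$g\in E$. So the perfect groups $\Phi(E)$ and $E$ agree modulo scalars, and
therefore $\Phi(E)=E$. For $g\in E$ this gives
$\Phi(g^*)=\Phi(g)^{-1}=\Phi(g)^*$. Since $E$ spans $M_m(R)$ over $\Z[1/2]$,
the map $\Phi$ is surjective and commutes with $*$.

It follows that $\mu$ is surjective and, by restriction to scalars, that $\mu$
commutes with $\theta$. Then conjugation by $C$ also commutes with $*$, so
$C^*C$ is scalar. Finally, $\mu(t)=0$ implies $\varphi([x_1(t)])=1$, and hence
$t=0$.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:adjoint}}

Write the given automorphism as $i_g\circ\varphi$ with $g\in\GU$ and $\varphi$
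normalized. By Proposition~\ref{prop:admissible}, $\eps=\eps(\varphi)$ lies in
$\cE$. By Lemma~\ref{lem:twist} and Proposition~\ref{prop:standard}, we have
$\Theta_{-\eps}\circ\varphi=i_C\circ\mu$ with $C\in\GU$ and $C\equiv1$.
Proposition~\ref{prop:Theta} now gives
\[
 i_g\circ\varphi=i_g\circ\Theta_\eps\circ i_C\circ\mu
 =i_{gC}\circ\mu\circ\Theta_{\mu^{-1}(\eps)},
\]
as required. \qed

\section{Automorphisms for All Isogeny Types}\label{sec:isogeny}

The split group scheme of type $\pi$ is a central quotient of $\SL_m$, and
$\PGL_m$ acts on it by conjugation, compatibly with $\sigma$. Hence $G_{\ad}$
acts on $G_\pi$, and it preserves $E_\pi$ by Lemma~\ref{lem:basic}(c). The
natural map $q\colon G_\pi\to G_{\ad}$ has central kernel, maps $E_\pi$ onto
$E_{\ad}$, and is compatible with this action and with ring automorphisms.

The diagonal automorphisms are those induced by elements $t\in T$. In~\cite{BM}
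they are described as conjugations by torus elements over an extension of
$(R,\theta)$. To pass to that description, let $t^*t=\lambda$ and take
$S=R[z]/(z^m-\det t)$ with $\bar z=\lambda/z$. Then $z^{-1}t\in\SU_m(S)$ induces
the same automorphism as $t$.

\subsection{Elementary groups}

\begin{proof}[Proof of Theorem~A]
The listed maps are automorphisms by Proposition~\ref{prop:Theta}. Conversely,
let $\varphi\in\Aut(E_\pi)$. The group $E_{\ad}$ has trivial center, so it is
the quotient of $E_\pi$ by its center, and $\varphi$ acts on it. By
Theorem~\ref{thm:adjoint} and $\GU=ET$, some map
$\alpha=i_g\circ d\circ\mu\circ\Theta_\delta$ with $g\in E_\pi$ acts on
$E_{\ad}$ in the same way. Then $\varphi$ and $\alpha$ agree modulo the center,
so they agree on commutators. As $E_\pi$ is perfect, $\varphi=\alpha$.
\end{proof}

\subsection{Full groups}

\begin{prop}\label{prop:obstruction}
Let $0\neq\delta\in\cE$. In $\PGL_m(R)$, the element $[\Theta_\delta(u)]$ is
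conjugate neither to $[u]$ nor to its own inverse. In particular,
$\Theta_\delta$ is not standard on any $E_\pi$.
\end{prop}

\begin{proof}
Let $u'$ be the small lift of $u$ for the automorphism $\Theta_\delta$. By
Lemma~\ref{lem:twist} with $\varphi=\mathrm{id}$, we have
$\det u'=(1+\delta)^r$. Suppose that $\lambda u'$ is conjugate to $u$ or to
$u'^{-1}$. Then $\lambda u'$ is small, so $\lambda=1$ by Lemma~\ref{lem:small}.
In either case determinants give $(1+\delta)^{2r}=1$, so $\delta=0$, a
contradiction. The last assertion holds because a standard automorphism sends
$[u]$ to a conjugate of $[u]$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Part (1) follows from Theorem~A and Lemma~\ref{lem:basic}(d). In part (2) the
listed maps are clearly automorphisms. Conversely, let $\varphi\in\Aut(G_\pi)$.
Since $G_{\ad}/E_{\ad}$ is abelian, we have
$E_\pi\subseteq[G_\pi,G_\pi]\subseteq E_\pi\ker q$. So $E_\pi$ is the second
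derived subgroup of $G_\pi$, and $\varphi$ preserves it. By Theorem~A,
\[
 \varphi=i_g\circ d\circ\mu\circ\tau,
\]
where $\tau\in\Aut(G_\pi)$ restricts to some $\Theta_\delta$ on $E_\pi$.

Put $t=\diag(1,1,-1,-1)$ if $m=4$, and $t=\diag(1,-1,1,-1,1)$ if $m=5$. Then
$\det t=1$ and $tut^{-1}=u^{-1}$. If $m=5$, then $\sigma(t)=t$. If $m=4$, then
$\sigma(t)=-t$, and $-1$ has trivial image in the types $\mathrm{mid}$ and
$\ad$. In each case of part (2), therefore, $t$ defines an element of $G_\pi$,
and the image of $u$ is conjugate to its inverse in $G_\pi$. Applying
$q\circ\tau$, we find that $[\Theta_\delta(u)]$ is conjugate to its inverse. By
Proposition~\ref{prop:obstruction}, $\delta=0$.

Thus $\tau$ is the identity on the normal subgroup $E_\pi$. For $x\in G_\pi$,
the element $x^{-1}\tau(x)$ then centralizes $E_\pi$. By
Lemma~\ref{lem:basic}(b) it lies in the central subgroup $\ker q$. Hence $\tau$
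is central.
\end{proof}

\end{document}
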